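\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{proof,amssymb}

\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\LEwuz}{\mathbf{L}^{\!\Lambda}{\wedge}\Zero\One}
\newcommand{\LEwuzK}{\LEwuz\mathrm{ItD}}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\UA}{\One_{\Af}}
\newcommand{\ZA}{\Zero_{\Af}}
\newcommand{\up}[1]{\lceil #1 \rceil}
\newcommand{\lo}[1]{\lfloor #1 \rfloor}

\begin{document}

\title[A Short Proof of R-Completeness]{A Short Proof of Relational Completeness \\
for the Lambek Calculus \\ with Intersection and Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Kuznetsov (2023) proved that the Lambek calculus with intersection, zero, and unit is weakly
complete w.r.t.\ square relational models in which the constants are interpreted in a
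non-standard way. We give a short self-contained proof of this theorem. The underlying labelled
graph is obtained by iterating one operation, whose correctness rests on a single inequality.
The values of formulae are then determined only up to the diagonal, which makes cut elimination
unnecessary. The argument also covers the infinitary calculus with iterative divisions.
\end{abstract}

\maketitle

\section*{Introduction}

The {\em Lambek calculus}~\cite{Lambek1958} is the logic of an associative multiplication and
its two divisions. In its {\em relational models,} or {\em R-models,} formulae denote binary
relations and multiplication is composition. For the version of the calculus which allows empty
antecedents~\cite{Lambek1961}, the appropriate models are the {\em square} ones, where divisions
are computed among all relations on a given set.

Completeness w.r.t.\ R-models goes back to Andr\'eka and Mikul\'as~\cite{AM1994}, who build a
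model as a labelled graph, one vertex at a time. For the basic calculus, other proofs, based on
labelled formulae, were found by Kurtonina~\cite{Kurtonina1994} and by Buszkowski and
Ko\l{}owska-Gawiejnowicz~\cite{BKG1997}. The combination of intersection with empty antecedents
is more delicate. Mikul\'as~\cite{Mikulas2015Synthese,Mikulas2015Studia} established {\em weak}
completeness for it, that is, completeness for derivability without hypotheses, using graphs
labelled by filters. Kuznetsov~\cite{Kuznetsov2023} showed that strong completeness fails here,
and replaced filters by single formulae. He also added the constants $\Zero$ and $\One$.
Since reading them as the empty relation and the diagonal destroys completeness, he interprets
them as the least element and the unit of a chosen family of relations. His main
result~\cite[Theorem~3.1]{Kuznetsov2023} is weak completeness w.r.t.\ these {\em non-standard}
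models.

The proof in~\cite{Kuznetsov2023}, which is the simplest one we know of, has two laborious
ingredients. One is the construction of the graph. It interleaves three kinds of transitions by
means of two schedule functions, and checks the invariants by case analysis. The other is cut
elimination, which is needed to interpret multiplication on the loops of the graph. In this
article we shorten the first and dispense with the second.

For the graph, we let every vertex, old or new, be described by a quadruple: where one enters
it from, where one leaves it for, and the labels of these two moves. One formula then defines
all labels, and all the required vertices can be added simultaneously. As for loops, we do not
compute which of them belong to the value of a formula. We only keep this value between two
bounds which differ on the diagonal, and observe that all operations respect these bounds.

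Let us indicate what is borrowed. The use of a labelled graph with witnesses for multiplication
and divisions is due to Andr\'eka and Mikul\'as~\cite{AM1994}. Its antisymmetric version with
unit loops, including the labels on the edges between a witness and the older vertices, is
Kuznetsov's~\cite{Kuznetsov2023}. Adding all one-point extensions at once and iterating is the
scheme of Kat\v{e}tov's construction of the Urysohn space~\cite{Katetov1988}. Keeping the value
of a formula between two bounds is familiar from Okada's semantic proof of cut
elimination~\cite{Okada2002}. Our contribution is the uniform extension step and the choice of
bounds which neutralises the loops. No result of these works is used in our proofs.

The plan of the article is the following.
\begin{itemize}
\item Section~\ref{S:calculus} defines the calculus, its Lindenbaum--Tarski algebra, and the
models.
\item Section~\ref{S:weak} contains the proof of weak completeness.
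\item Section~\ref{S:iterative} extends the proof to iterative divisions.
\end{itemize}

\section{The Calculus and Its Non-Standard R-Models}\label{S:calculus}

We use the definitions of~\cite{Kuznetsov2023}. The set $\Fm$ of formulae is generated from
variables and the constants $\Zero$, $\One$ by the binary connectives $\cdot$, $\BS$, $\SL$,
$\wedge$. A sequent has the form $\Pi \to B$, where $B$ is a formula and $\Pi$ is a finite,
possibly empty, sequence of formulae. The calculus $\LEwuz$ consists of these axioms and rules:
\[
\infer[Id]{A \to A}{}
\qquad
\infer[Cut]{\Gamma, \Pi, \Delta \to C}{\Pi \to A & \Gamma, A, \Delta \to C}
\]
\[
\infer[\BS L]{\Gamma, \Pi, A \BS B, \Delta \to C}{\Pi \to A & \Gamma, B, \Delta \to C}
\qquad
\infer[\BS R]{\Pi \to A \BS B}{A, \Pi \to B}
\qquad
\infer[\cdot L]{\Gamma, A \cdot B, \Delta \to C}{\Gamma, A, B, \Delta \to C}
\]
\[
\infer[\SL L]{\Gamma, B \SL A, \Pi, \Delta \to C}{\Pi \to A & \Gamma, B, \Delta \to C}
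\qquad
\infer[\SL R]{\Pi \to B \SL A}{\Pi, A \to B}
\qquad
\infer[\cdot R]{\Pi, \Delta \to A \cdot B}{\Pi \to A & \Delta \to B}
\]
\[
\infer[\wedge L_i,\ i = 1,2]{\Gamma, A_1 \wedge A_2, \Delta \to C}{\Gamma, A_i, \Delta \to C}
\qquad
\infer[\wedge R]{\Pi \to A \wedge B}{\Pi \to A & \Pi \to B}
\]
\[
\infer[\Zero L]{\Gamma, \Zero, \Delta \to C}{}
\qquad
\infer[\One L]{\Gamma, \One, \Delta \to C}{\Gamma, \Delta \to C}
\qquad
\infer[\One R]{{} \to \One}{}
\]

Let $M$ be the {\em Lindenbaum--Tarski algebra} of this calculus. Its elements are the classes
$[A]$ of formulae under mutual derivability, and $[A] \preceq [B]$ means that $A \to B$ is
derivable. The connectives induce operations on $M$. We write $ab$ for $a \cdot b$, and $0$, $1$
for $[\Zero]$, $[\One]$. As usual, $M$ is a monoid with unit $1$ and monotone multiplication,
$0$ is its least element, $a \wedge b$ is the infimum of $a$ and $b$, and
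\[
b \preceq a \BS c \iff ab \preceq c \iff a \preceq c \SL b.
\]
Moreover, with the empty product read as $1$,
\begin{equation}\label{Eq:LT}
A_1, \ldots, A_n \to B \mbox{ is derivable} \iff [A_1] \cdots [A_n] \preceq [B].
\end{equation}
To check these facts, note that $\cdot L$ and $\One L$ can be inverted by cuts with
$A, B \to A \cdot B$ and ${} \to \One$. This gives the monoid laws and~\eqref{Eq:LT}, while
monotonicity follows from $\cdot R$ and $\cdot L$. Likewise, $\BS R$, $\SL R$, and $\wedge R$
are inverted by cuts with $A, A \BS B \to B$, with $B \SL A, A \to B$, and with
$A_1 \wedge A_2 \to A_i$. This gives the laws for divisions and meet, which also show that these
operations are well defined on classes. The element $0$ is the least one by $\Zero L$.

Now we turn to semantics. For a set $W$, let $\delta = \{ (x,x) \mid x \in W \}$, and for
$R, S \subseteq W \times W$ let
\begin{align*}
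R \circ S &= \{ (x,z) \mid (x,y) \in R \mbox{ and } (y,z) \in S \mbox{ for some } y \in W \},\\
R \BS S &= \{ (y,z) \in W \times W \mid (x,y) \in R \mbox{ implies } (x,z) \in S
 \mbox{ for all } x \in W \},\\
S \SL R &= \{ (x,y) \in W \times W \mid (y,z) \in R \mbox{ implies } (x,z) \in S
 \mbox{ for all } z \in W \}.
\end{align*}

\begin{defi}\label{Df:model}
A non-standard square R-model is a tuple $(W, \Af, \UA, \ZA, v)$ such that:
\begin{itemize}
\item $W \ne \varnothing$, and $\Af$ is a family of binary relations on $W$ closed under
$\circ$, $\BS$, $\SL$, $\cap$;
\item $\UA, \ZA \in \Af$, and every $R \in \Af$ satisfies $\UA \circ R = R \circ \UA = R$ and
$\ZA \subseteq R$;
\item the valuation $v \colon \Fm \to \Af$ sends $\One$, $\Zero$ to $\UA$, $\ZA$ and turns
$\cdot$, $\BS$, $\SL$, $\wedge$ into $\circ$, $\BS$, $\SL$, $\cap$, respectively.
\end{itemize}
The sequent $A_1, \ldots, A_n \to B$ is true in this model if
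$v(A_1) \circ \ldots \circ v(A_n) \subseteq v(B)$, the empty composition being $\delta$.
\end{defi}

\section{Weak Completeness}\label{S:weak}

\begin{thm}[Kuznetsov 2023]\label{Th:weak}
Every sequent which is true in all non-standard square R-models is derivable in $\LEwuz$.
\end{thm}

It is convenient to treat the absence of an edge as one more label. Let
$M_\infty = M \cup \{ \infty \}$, where $\infty$ is a new greatest element and any product with
a factor $\infty$ equals $\infty$ (in particular, $0 \cdot \infty = \infty$). Then $M_\infty$ is
again a monoid with monotone multiplication, and a product equals $\infty$ exactly when one of
its factors does.

\begin{lem}\label{Lm:graph}
There are a non-empty set $W$ and a labelling $\ell \colon W \times W \to M_\infty$ with the
following properties, where $x, y, z$ range over $W$ and $a, b, c$ over $M$:
\begin{enumerate}
\item\label{It:loop} $\ell(x,x) = 1$;
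\item\label{It:tri} $\ell(x,z) \preceq \ell(x,y)\, \ell(y,z)$;
\item\label{It:anti} if $x \ne y$, then $\ell(x,y)\, \ell(y,x) = \infty$;
\item\label{It:mid} if $x \ne z$ and $\ell(x,z) \preceq bc$, then some $y \notin \{x,z\}$ has
$\ell(x,y) = b$ and $\ell(y,z) = c$;
\item\label{It:left} given $y$, $z$, and $a$, some $x \ne y$ has $\ell(x,y) = a$ and
$\ell(x,z) = a\, \ell(y,z)$;
\item\label{It:right} given $x$, $y$, and $a$, some $z \ne y$ has $\ell(y,z) = a$ and
$\ell(x,z) = \ell(x,y)\, a$.
\end{enumerate}
\end{lem}

We first derive the theorem and then construct the graph.

\begin{proof}[Proof of Theorem~\ref{Th:weak}]
Take $W$ and $\ell$ from Lemma~\ref{Lm:graph}. For $a \in M$, define two relations, both
monotone in $a$:
\[
\up{a} = \{ (x,y) \mid \ell(x,y) \preceq a \}, \qquad \lo{a} = \up{a} - \delta.
\]
We say that $R$ {\em approximates} $a$ if $\lo{a} \subseteq R \subseteq \up{a}$. Let $\Af$
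consist of all relations which approximate some element of $M$. We have
\begin{equation}\label{Eq:comp}
\up{a} \circ \up{b} \subseteq \up{ab}, \qquad
\lo{a} \circ \up{b} \subseteq \lo{ab}, \qquad
\up{a} \circ \lo{b} \subseteq \lo{ab}.
\end{equation}
The first inclusion follows from property~\ref{It:tri}. For the other two, it remains to exclude
loops on their left-hand sides. Such a loop would give $x \ne y$ with
$\ell(x,y)\, \ell(y,x) \preceq ab$, contrary to property~\ref{It:anti}.

Let $R$ approximate $a$ and let $S$ approximate $b$. We claim that $R \circ S$, $R \BS S$,
$S \SL R$, and $R \cap S$ approximate $ab$, $a \BS b$, $b \SL a$, and $a \wedge b$,
respectively. In particular, $\Af$ is closed under these operations.

\vskip 3pt
{\em Multiplication.} By property~\ref{It:mid} and~\eqref{Eq:comp},
\[
\lo{ab} \subseteq \lo{a} \circ \lo{b} \subseteq R \circ S \subseteq \up{a} \circ \up{b}
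\subseteq \up{ab}.
\]

{\em Division.} By~\eqref{Eq:comp},
$R \circ \lo{a \BS b} \subseteq \lo{a (a \BS b)} \subseteq \lo{b} \subseteq S$, that is,
$\lo{a \BS b} \subseteq R \BS S$. For the upper bound, let $(y,z) \in R \BS S$ and take $x$ from
property~\ref{It:left}. Then $(x,y) \in \lo{a} \subseteq R$, whence
$(x,z) \in S \subseteq \up{b}$, that is, $a\, \ell(y,z) \preceq b$. Therefore $\ell(y,z) \in M$
and $\ell(y,z) \preceq a \BS b$. The case of $S \SL R$ is symmetric and uses
property~\ref{It:right}.

\vskip 3pt
{\em Intersection.} Since $a \wedge b$ is the infimum, $\up{a \wedge b} = \up{a} \cap \up{b}$,
and hence also $\lo{a \wedge b} = \lo{a} \cap \lo{b}$. This completes the proof of the claim.

\vskip 3pt
{\em Constants.} Put $\UA = \up{1}$ and $\ZA = \lo{0}$; they approximate $1$ and $0$. Let $R$
approximate $a$. Then $\ZA \subseteq \lo{a} \subseteq R$. Next, $\UA = \delta \cup \lo{1}$ by
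property~\ref{It:loop}, and $\lo{1} \circ R \subseteq \lo{a} \subseteq R$ by~\eqref{Eq:comp}.
Hence $\UA \circ R = R \cup (\lo{1} \circ R) = R$. Symmetrically, $R \circ \UA = R$.

\vskip 3pt
Put $v(p) = \up{[p]}$ for each variable $p$ and extend $v$ to all formulae as prescribed by
Definition~\ref{Df:model}. We get a non-standard square R-model in which, by induction on $A$,
the relation $v(A)$ approximates $[A]$.

Suppose that $A_1, \ldots, A_n \to B$ is true in this model, and let $a = [A_1] \cdots [A_n]$.
The relation $v(A_1) \circ \ldots \circ v(A_n)$ contains a pair labelled by $a$. Indeed, for
$n = 0$ any loop will do. For $n > 0$ this relation includes $\lo{a}$, which contains such a
pair by property~\ref{It:left}. This pair belongs to $v(B) \subseteq \up{[B]}$, so
$a \preceq [B]$. By~\eqref{Eq:LT}, the sequent is derivable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:graph}]
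Let us call a pair $(V, \ell)$, where $\ell \colon V \times V \to M_\infty$, a {\em network} if
it has properties~\ref{It:loop}--\ref{It:anti}. A {\em request} in this network is a quadruple
$(x,b,c,z)$, with $x, z \in V$ and $b, c \in M_\infty$, such that
\[
\ell(x,z) \preceq bc \qquad \mbox{and} \qquad c\, \ell(z,x)\, b = \infty.
\]
It asks for a vertex $y$ with $x \xrightarrow{\;b\;} y \xrightarrow{\;c\;} z$. The second
condition will prevent $y$ from lying on a cycle.

\vskip 3pt
{\em Extension.} Let $V'$ be obtained from $V$ by adding a fresh vertex for each request. To
every $s \in V'$ we assign a quadruple $(x_s, b_s, c_s, z_s)$. For a new vertex, it is the
corresponding request, and for $s \in V$, it is $(s,1,1,s)$. In both cases
$\ell(x_s, z_s) \preceq b_s c_s$. For $r, s \in V'$, put
\[
e(r,s) = c_r\, \ell(z_r, x_s)\, b_s.
\]
Thus $e$ coincides with $\ell$ on $V \times V$, and $e(s,s) = \infty$ whenever $s$ is new. Using
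property~\ref{It:tri} of $\ell$ twice and then $\ell(x_s, z_s) \preceq b_s c_s$, we get, for all
$r, s, t \in V'$,
\begin{equation}\label{Eq:tri}
e(r,t) \preceq c_r\, \ell(z_r, x_s)\, \ell(x_s, z_s)\, \ell(z_s, x_t)\, b_t
\preceq e(r,s)\, e(s,t).
\end{equation}

Define $\ell'(s,s) = 1$, and $\ell'(r,s) = e(r,s)$ for $r \ne s$. Then $(V', \ell')$ is a
network extending $(V, \ell)$. Indeed, property~\ref{It:anti} needs checking only for distinct
$r, s$ one of which, say $r$, is new, and then
$e(r,s)\, e(s,r) \succeq e(r,r) = \infty$ by~\eqref{Eq:tri}. The inequality
$\ell'(r,t) \preceq \ell'(r,s)\, \ell'(s,t)$ is trivial if $s \in \{r,t\}$, follows from
property~\ref{It:anti} if $r = t \ne s$, and is~\eqref{Eq:tri} otherwise.

By definition, the vertex $y$ added for a request $(x,b,c,z)$ satisfies
\begin{equation}\label{Eq:new}
\ell'(u,y) = \ell(u,x)\, b \quad \mbox{and} \quad \ell'(y,u) = c\, \ell(z,u)
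\qquad \mbox{for all } u \in V.
\end{equation}

{\em Iteration.} Start with a one-vertex network $V_0$, put $V_{n+1} = V_n'$, and let
$(W, \ell)$ be the union of this chain. It is a network, since any three vertices lie in one
$V_n$. For properties~\ref{It:mid}, \ref{It:left}, and~\ref{It:right}, choose $V_n$ containing
the two given vertices and consider, respectively, the quadruple
\[
(x,b,c,z), \qquad (y, \infty, a, y), \qquad (y, a, \infty, y).
\]
The first one is a request because $x \ne z$ and $\ell(x,z) \ne \infty$, so that
$\ell(z,x) = \infty$ by property~\ref{It:anti}. The other two are requests because they contain
$\infty$. By~\eqref{Eq:new}, the corresponding vertex of $V_{n+1} - V_n$ is the required one.
\end{proof}

\begin{rem}\label{Rem:loops}
In~\cite{Kuznetsov2023}, the value of every formula $A$ is defined to be what we denote by
$\up{[A]}$. One then has to prove $\up{bc} \subseteq \up{b} \circ \up{c}$ for loops as well. This
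amounts to showing that $1 \preceq bc$ implies $1 \preceq b$ and $1 \preceq c$, which is done
there by cut elimination. We need the inclusion only off the diagonal. A loop missing from
$v(A)$ does no harm: the upper bound for divisions is tested on an edge with $x \ne y$, and in
the lower bound loops do not arise, by~\eqref{Eq:comp}.
\end{rem}

\section{Iterative Divisions}\label{S:iterative}

Kuznetsov~\cite[Section~5]{Kuznetsov2023} also considers the infinitary calculus $\LEwuzK$. It
extends $\LEwuz$ by two binary connectives, $A^* \BS B$ and $B \SL A^*$. The rules for the first
one are
\[
\infer[n \ge 0]{\Gamma, \Pi_1, \ldots, \Pi_n, A^* \BS B, \Delta \to C}
{\Pi_1 \to A & \ldots & \Pi_n \to A & \Gamma, B, \Delta \to C}
\qquad
\infer{\Pi \to A^* \BS B}{\bigl( A^n, \Pi \to B \bigr)_{n=0}^{\infty}}
\]
where $A^n$ is a sequence of $n$ copies of $A$. The rules for the second one are their mirror
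images. In models, one additionally requires $v(A^* \BS B) = v(A)^* \BS v(B)$ and
$v(B \SL A^*) = v(B) \SL v(A)^*$, where $R^*$ is the reflexive-transitive closure of $R$. Since
we did not use cut elimination, no proof theory of the infinitary system is needed to
recover~\cite[Theorem~5.1]{Kuznetsov2023}.

\begin{thm}[Kuznetsov 2023]\label{Th:itdiv}
Every sequent with iterative divisions which is true in all non-standard square R-models is
derivable in $\LEwuzK$.
\end{thm}

\begin{proof}
Repeat Section~\ref{S:weak} with $M$ being the Lindenbaum--Tarski algebra of $\LEwuzK$. The only
addition is the induction step for the new connectives, and by symmetry we consider $A^* \BS B$.
Let $R = v(A)$ approximate $a = [A]$ and let $S = v(B)$ approximate $b = [B]$.

The left rule yields $A^n, A^* \BS B \to B$, so $c = [A^* \BS B]$ is a lower bound of the
elements $a^n \BS b$, $n \ge 0$. By the right rule, it is the greatest one. Hence
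$\up{c} = \bigcap_n \up{a^n \BS b}$ and $\lo{c} = \bigcap_n \lo{a^n \BS b}$. On the other hand,
$R^* \BS S = \bigcap_n (R^n \BS S)$, where $R^n$ is the $n$-fold composition. Each $R^n \BS S$
approximates $a^n \BS b$: for $n = 0$ these are just $S$ and $b$, and for $n > 0$ we apply the
cases of multiplication and division. Therefore $R^* \BS S$ approximates $c$.
\end{proof}

\section*{Concluding Remarks}

The construction of $\Af$ in Section~\ref{S:weak} uses only the algebraic laws of $M$, so it
applies to any residuated meet-semilattice-ordered monoid with a least element. Since $\lo{a}$
contains a pair labelled by $a$, each relation in $\Af$ approximates exactly one element.
Sending it to this element gives a surjective homomorphism from $\Af$ onto $M$. Thus, every such
algebra is a homomorphic image of an algebra of relations with non-standard constants, and two
relations with the same image differ only on the diagonal.

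This also shows why the argument gives weak completeness and no more. Valid inequalities pass
from $\Af$ to its homomorphic image, but hypotheses which hold in $M$ need not lift to $\Af$.
By Kuznetsov's counterexample to strong completeness~\cite[Section~4]{Kuznetsov2023}, no other
construction can overcome this.

\end{document}
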